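\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bC{\mathbb C}
\def\bB{\mathbb B}
\def\bCP{\mathbb C\mathbb P}
\def\cA{\mathcal A}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cJ{\mathcal J}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\cM{\mathcal M}
\def\cS{\mathcal S}
\def\la{\langle}
\def\ra{\rangle}

\title[Super-rigidity of compact hypersurfaces]{Super-rigidity in arbitrary codimension for CR mappings of compact hypersurfaces into hyperquadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a compact real-analytic Levi nondegenerate hypersurface of signature $\ell>0$, which is real-algebraic or has finite fundamental group. We prove that, up to automorphisms of the target, a germ of $M$ has at most one linearly full CR mapping into a hyperquadric of signature $\ell$, or of signature at most $2\ell-2$. No assumption is made on the codimension or on the CR complexity of $M$. When $M$ is a hyperquadric and the signatures agree, this is the super-rigidity theorem of Baouendi and Huang. The statement fails without compactness, without the second assumption on $M$, and for targets of signature $2\ell$. As an application, proper holomorphic mappings from domains with smooth compact Levi nondegenerate boundary into the corresponding quadric domains extend holomorphically across the boundary and are essentially unique.
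\end{abstract}
\maketitle

\section{Introduction}

A basic problem in CR geometry is to decide when a Levi nondegenerate hypersurface $M$, of CR dimension $n$ and signature $\ell$, can be mapped in only one way into a hyperquadric $Q^N_{\ell'}\subset\bCP^{N+1}$ of signature $\ell'$. For $\ell=0$ the codimension must be small, as the mappings $z\mapsto z^{\otimes k}$ of the sphere show. Baouendi and Huang \cite{BH05} discovered that this restriction disappears when $\ell'=\ell>0$ and $M$ is a piece of $Q^n_\ell$: for every $N$, a local mapping is either linear or sends a full neighborhood into $Q^N_\ell$. For a quadric source, Baouendi, Ebenfelt, and Huang \cite{BEH11} found a normal form when $\ell'<2\ell$, and Ng \cite{Ng13} proved by a global argument that proper mappings between the quadric domains are linear in this range; see also \cite{GN}.

For other sources, the known results require that $M$ embed with small codimension. In \cite{EHZ05} the codimensions of both mappings are restricted. The super-rigidity theorem of \cite{BEH08} assumes a transversal mapping $M\to Q^{N_0}_\ell$ with $N_0-n<\ell$. The least possible value of $N_0-n$ is called the CR complexity of $M$. The partial rigidity theorem of Ebenfelt and Shroff \cite{ES}, and Ebenfelt's theorem \cite{Eb13} on the degree of proper mappings from $\ell$-concave domains, assume that
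\begin{equation}\label{e:old}
(\ell'-\ell)+(N_0-n)<\ell .
\end{equation}
For general $M$ a bound on the complexity is necessary (Example \ref{ex:flex} below). In this paper we show that it can be dropped entirely when $M$ is a piece of a {\it compact} real-algebraic hypersurface, even for mappings defined only near one point. Thus the theorem of Baouendi and Huang does not depend on the flatness of $Q^n_\ell$.

We first fix the notation. For $0\leq\ell'\leq N/2$, equip $\bC^{N+2}$ with the Hermitian form
$$
\la Z,W\ra=-\sum_{i=0}^{\ell'}Z_i\bar W_i+\sum_{i=\ell'+1}^{N+1}Z_i\bar W_i .
$$
The hyperquadric $Q^N_{\ell'}$ and the quadric domain $\bB^{N+1}_{\ell'}$ are the subsets of $\bCP^{N+1}$ where $\la Z,Z\ra=0$ and $\la Z,Z\ra<0$, respectively. Throughout, $M$ is a connected real-analytic hypersurface in a complex manifold $Y$ of dimension $n+1$. Its Levi form has $\ell$ eigenvalues of one sign and $n-\ell$ of the other, where $1\leq \ell\leq n/2$. We call $M$ {\it real-algebraic} if $Y$ is an open subset of a nonsingular quasi-projective variety and $M$ lies in a real-algebraic subset of dimension $2n+1$.

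By Lewy's theorem, smooth CR mappings on $M$ extend holomorphically to both sides. By a mapping $H\colon (M,p)\to Q^N_{\ell'}$ we therefore mean a holomorphic germ $(Y,p)\to\bCP^{N+1}$ sending $M$ into $Q^N_{\ell'}$. We shall also meet meromorphic germs. In both cases $H=[F]$, where the {\it lift} $F$ is a holomorphic germ with values in $\bC^{N+2}$ and relatively prime components, and $\la F,F\ra=0$ on $M$. We say that $H$ is {\it full} if its image lies in no hyperplane. Two full mappings are {\it equivalent} if they have the same target hyperquadric and differ by a projective linear automorphism of it. Our only condition on the target will be
\begin{equation}\label{e:sig}
\ell'\leq\max(\ell,\,2\ell-2).
\end{equation}
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $M$ be a compact, connected, real-analytic, Levi nondegenerate hypersurface of signature $\ell\geq1$. Assume that $M$ is real-algebraic or that $\pi_1(M)$ is finite. Let $p\in M$, and let
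$$H_j\colon (M,p)\to Q^{N_j}_{\ell_j},\qquad j=1,2,$$
be germs of full mappings, where $\ell_1,\ell_2$ satisfy \eqref{e:sig} and $N_1,N_2$ are arbitrary. Then $N_1=N_2$, $\ell_1=\ell_2$, and $H_2=T\circ H_1$ for an automorphism $T$ of the hyperquadric. Moreover, $H_1$ extends to a transversal CR immersion of a finite covering of $M$.
\end{theorem}

\begin{remark}\label{rem:red}
The theorem also describes mappings that are not full. Let $F$ be any holomorphic germ with $\la F,F\ra=0$ on $M$ and $\la F,F\ra\not\equiv0$. Let $V$ be the span of its values and $V_0=V\cap V^\perp$. The image of $F$ in $V/V_0$ can be written $hF^0$, where $h$ is a function and $F^0$ has relatively prime components. Then
\begin{equation}\label{e:red}
\la F(z),F(w)\ra=h(z)\overline{h(w)}\,\la F^0(z),F^0(w)\ra .
\end{equation}
The {\it reduction} $[F^0]$ is a full meromorphic mapping into a hyperquadric of signature at most $\ell'$. In suitable orthonormal coordinates,
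\begin{equation}\label{e:nf}
F=(hF^0,\psi,\psi,0),
\end{equation}
where the two copies of $\psi$ occupy coordinates of opposite signs. If \eqref{e:sig} holds, then $[F^0]$ is holomorphic by Proposition \ref{prop:hopf} below, and Theorem \ref{thm:main} says that it depends only on $(M,p)$. If $\ell'=\ell$, then $V_0=0$ by Lemma \ref{lem:normal}(b), so $[F]$ is $[F^0]$ followed by a linear embedding. For $M=Q^n_\ell$ the reduction is the identity. We then recover the theorem of \cite{BH05} and, in the range \eqref{e:sig}, the normal form of \cite{BEH11}.
\end{remark}

\begin{example}\label{ex:many}
Every projective manifold of dimension at least $2\ell+1$ contains hypersurfaces to which the theorem applies. Let $Y\subset\bCP^{N+1}$ be a connected projective manifold of dimension $n+1\geq 2\ell+1$, lying in no hyperplane. Choose homogeneous coordinates $[x:y]$, $x\in\bC^{\ell+1}$, so that $Y$ is transversal to $\{x=0\}$, and put
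$$M=Y\cap\{\|x\|=\epsilon\|y\|\}.$$
For small $\epsilon>0$, this is a sphere bundle over the connected manifold $Y\cap\{x=0\}$. Along $M$, the form $\epsilon^2\|y\|^2-\|x\|^2$ has $\ell+1$ negative and $n+1-\ell$ positive eigenvalues on the tangent spaces of the cone over $Y$. Hence $M$ is Levi nondegenerate of signature $\ell$. The mapping $[x:\epsilon y]$ embeds it fully in $Q^N_\ell$. By Theorem \ref{thm:main}, this is the only full mapping satisfying \eqref{e:sig} on any connected open piece of $M$. In particular, every such piece has CR complexity exactly $N-n$, which can be arbitrarily large.
\end{example}

\begin{example}\label{ex:flex}
The assumptions on $M$ cannot be omitted. Let $\Delta$ be the unit disk, let $x\in\bC^{\ell+1}$, $y\in\bC^{n-\ell}$, and put
$$
M_0=\{([x:y],\zeta)\in\bCP^n\times\Delta\colon \|y\|^2=(1-|\zeta|^2)\|x\|^2\}.
$$
The defining function $\log\|y\|^2-\log\|x\|^2-\log(1-|\zeta|^2)$ shows that this noncompact real-algebraic hypersurface is Levi nondegenerate of signature $\ell$. For each $k\geq1$,
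$$
[x:\zeta^kx:y:\zeta y:\ldots:\zeta^{k-1}y]
$$
is a full mapping of $M_0$ into $Q^{2\ell+k(n-\ell)}_\ell$, and these mappings are pairwise inequivalent. Furthermore, $SU(1,1)$ acts on $\bCP^n\times\Delta$, preserving $M_0$, by
$$
([x:y],\zeta)\mapsto\Big(\Big[x:\frac{y}{c\zeta+d}\Big],\frac{a\zeta+b}{c\zeta+d}\Big).
$$
The quotient of $M_0$ by a torsion free cocompact lattice is a compact real-analytic hypersurface, with infinite fundamental group, that has the same germs as $M_0$.
\end{example}

\begin{remark}
The theorem is false for targets of signature $2\ell$, already for $M=Q^n_\ell$. Indeed, the product of the defining form of $Q^n_\ell$ with $|Z_0|^2+|Z_1|^2$ is a combination of squared moduli of distinct monomials, with $2\ell+1$ negative coefficients. It therefore gives a full nonlinear mapping into a hyperquadric of signature $2\ell$. So \eqref{e:sig} is optimal for $\ell=1$. For $\ell\geq2$, the single value $\ell'=2\ell-1$ is not decided here.
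\end{remark}

We record two consequences. The first is a theorem of Poincar\'e--Alexander type in arbitrary codimension.

\begin{corollary}\label{cor:sub}
For $j=1,2$, let $M_j\subset Q^{N_j}_{\ell_j}$ be a compact connected smooth CR submanifold of hypersurface type, Levi nondegenerate of signature $\ell\geq1$ and lying in no hyperplane. Assume that $\ell_1,\ell_2$ satisfy \eqref{e:sig}. Then every smooth CR diffeomorphism between connected open subsets of $M_1$ and $M_2$ is the restriction of a projective linear isomorphism of the hyperquadrics that takes $M_1$ onto $M_2$.
\end{corollary}

\begin{corollary}\label{cor:proper}
Let $\Omega$ be a relatively compact domain in a complex manifold. Assume that $\partial\Omega$ is nonempty, $C^\infty$-smooth, and Levi nondegenerate of signature $\ell\geq1$. If \eqref{e:sig} holds, then every proper holomorphic mapping $\Omega\to\bB^{N+1}_{\ell'}$ extends holomorphically to a neighborhood of $\overline\Omega$ and is transversal along $\partial\Omega$. All such mappings, for all $N$ and all $\ell'$ satisfying \eqref{e:sig}, have equivalent reductions.
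\end{corollary}

In contrast with \eqref{e:old}, there is no reference mapping here and no bound on the complexity. On the other hand, the domains in \cite{Eb13} may have degenerate boundary points, so the theorem of that paper is not a special case.

The proof of Theorem \ref{thm:main} has three parts, which we state separately. The first two do not require $M$ to be compact.

\begin{proposition}\label{prop:hopf}
A full meromorphic germ $H\colon(M,p)\to Q^N_{\ell'}$ satisfying \eqref{e:sig} is holomorphic, transversal, and immersive at $p$.
\end{proposition}

\begin{proposition}\label{prop:cont}
A full germ $H\colon(M,p)\to Q^N_{\ell'}$ satisfying \eqref{e:sig} continues holomorphically along every path in $M$ starting at $p$. If $M$ is real-algebraic, then $H$ is algebraic.
\end{proposition}

\begin{proposition}\label{prop:global}
Let $M$ be compact. Any two full holomorphic mappings that are defined in a connected neighborhood of $M$, and send $M$ into hyperquadrics satisfying \eqref{e:sig}, are equivalent.
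\end{proposition}

The main point is Proposition \ref{prop:global}. We prove it by showing that, near $M\times M$, the divisor $\la F(z),F(w)\ra=0$ is just the analytic continuation of the complexification of $M$, and so does not depend on $F$. A second component would have to cross the first at a point of $M\times M$, and such a crossing produces too many negative directions in the target. A local version of this argument gives Proposition \ref{prop:hopf}.

\begin{remark}
For holomorphic $H$ and $\ell'=\ell$, the transversality in Proposition \ref{prop:hopf} is the hyperquadric case of a conjecture of Baouendi and Huang. It was treated in small codimension by Huang and Zhang \cite{HZ}, and it is the subject of the recent paper of Huang, Zhang, and Zhu \cite{HZZ}, who also disprove the conjecture for general targets. We claim no novelty for that case. Transversality at generic points goes back to \cite{BER07}, and the absence of boundary indeterminacy for mappings of balls to \cite{CS90}.

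Proposition \ref{prop:cont} belongs with the continuation theorems of \cite{Pi75}, \cite{HS05}, \cite{SV07}. Its proof uses reflection in Segre varieties (\cite{We77}, \cite{Fo89}), double reflection (\cite{Za99}), and chains of Segre varieties (\cite{BER96}, \cite{BER99}). The additional step is to show that double reflection recovers the mapping, although the target contains complex curves. The systematic use of orthogonality follows \cite{GN}. The scheme of continuation and uniqueness by means of a polarized kernel is modeled on Calabi's work \cite{Ca53} on K\"ahler immersions.
\end{remark}

\section{Two Lemmas}\label{s:lemmas}

The first lemma is a form of the maximum principle on pseudoconcave hypersurfaces. It is standard, and we include the proof.

\begin{lemma}\label{lem:concave}
Let $\Gamma=\{r=0\}$ be a smooth real hypersurface in a complex manifold, whose Levi form at $q\in\Gamma$ has at least $c\geq1$ eigenvalues of each sign. Let $U$ be any sufficiently small neighborhood of $q$.
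\smallskip

\noindent{\rm (a)} There is a neighborhood $U'$ of $q$ with the following property. If $S$ is an irreducible analytic subset of $U$, of codimension at most $c$, that meets $U'$, then $r$ takes both signs on $S$. Consequently, $S\cap\Gamma$ is not contained in a proper analytic subset of $S$.
\smallskip

\noindent{\rm (b)} Let $g\colon U\to\bC^c$ be holomorphic, with $g(q)=0$ and $g^{-1}(0)$ of codimension $c$ at $q$. Then every holomorphic mapping sufficiently close to $g$ has a zero on $\Gamma\cap U$.
\end{lemma}

\begin{proof}
Take coordinates centered at $q$, and let $\varphi=r+Cr^2-\epsilon|z|^2$. Choose $C$ large, and then $\epsilon>0$ and a closed ball $K=\{|z|\leq R\}\subset U$ small. Then $1+Cr>0$ on $K$, and the complex Hessian of $\varphi$ has at least $c+1$ positive eigenvalues there.

Suppose that $r\leq0$ on $S$, and that $S$ contains a point of $K$ where $\varphi>-\epsilon R^2$. Since $\varphi\leq-\epsilon R^2$ on $S\cap\partial K$, the maximum of $\varphi$ on $S\cap K$ is attained in the interior of $K$. Through the maximum point passes a $(c+1)$-plane on which $\varphi$ is locally strictly plurisubharmonic. This plane meets $S$ in a set of positive dimension at that point, which contradicts the maximum principle. Thus $r$ is positive somewhere on $S$, provided that $S$ passes close to $q$. The same argument applies to $-r$. The last assertion in (a) follows because the complement in $S$ of a proper analytic subset is connected and dense.

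For (b), choose a $c$-plane through $q$ on which $q$ is an isolated zero of $g$. The local degree of this zero is positive, so every mapping close to $g$ has a zero in $U'$. A component of the zero set through that point has codimension at most $c$, and (a) applies.
\end{proof}

If $M$ is compact, it follows that a holomorphic function $g$ on a connected neighborhood of $M$ is constant. Otherwise (b), with $c=1$, would show that the compact set $g(M)$ is open.

We recall some facts about Segre varieties; see \cite{BER99}. Let $\rho(z,\bar z)$ be a real-analytic defining function for $M$ near $p$, and let $\bar Y$ be the conjugate manifold of $Y$. Near $(p,\bar p)$, the {\it complexification} of $M$ is the complex hypersurface
$$\cM=\{(z,\bar w)\in Y\times\bar Y\colon\rho(z,\bar w)=0\}.$$
Its projections $\pi$ and $\pi'$ to $Y$ and $\bar Y$ are submersions. The Segre variety of $w$ is $\Sigma_w=\{z\colon\rho(z,\bar w)=0\}$, and $z\in\Sigma_w$ if and only if $w\in\Sigma_z$. If $w\in M$, then $\Sigma_w$ passes through $w$ with tangent space $T^{1,0}_wM$. In coordinates with $\rho_{z_{n+1}}\neq0$, the varieties $\Sigma_w$ with $w$ near $p$ are graphs over a fixed polydisk in $\bC^n$. By Levi nondegeneracy, distinct points $w$ give distinct graphs.

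If $F$ is holomorphic near $p$ and $\la F,F\ra=0$ on $M$, then
\begin{equation}\label{e:u}
u(z,\bar w):=\la F(z),F(w)\ra=a(z,\bar w)\rho(z,\bar w),
\end{equation}
where $a$ is holomorphic in $(z,\bar w)$ and $\overline{a(z,\bar w)}=a(w,\bar z)$. For $w\in M$ and $X,X'\in T^{1,0}_wM$, differentiation gives
\begin{equation}\label{e:levi}
\la XF,F(w)\ra=0,\qquad \la XF,X'F\ra=a(w,\bar w)\,\partial\bar\partial\rho(X,\bar X').
\end{equation}
The condition $a(w,\bar w)\neq0$ means precisely that $F(w)\neq0$ and that $[F]$ is transversal at $w$. A subspace on which a Hermitian form vanishes identically is called {\it isotropic}. For a nondegenerate form, its dimension is at most the number of negative eigenvalues.

\begin{lemma}\label{lem:normal}
Let $H=[F]\colon(M,p)\to Q^N_{\ell'}$ be a full meromorphic germ satisfying \eqref{e:sig}. Let $U$ be a sufficiently small neighborhood of $p$, and put $B=\{F=0\}$.
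\smallskip

\noindent{\rm (a)} The fibers of $H$ in $U\setminus B$ are discrete, and $a(w,\bar w)\neq0$ for $w$ in a dense subset of $M\cap U$.
\smallskip

\noindent{\rm (b)} Let $w\in M$ and $a(w,\bar w)\neq0$. Then $F(w)$ and the first derivatives of $F$ at $w$ span a nondegenerate subspace $\hat T_w$ of dimension $n+2$, with at least $\ell+1$ eigenvalues of each sign. Hence $P_w:=\hat T_w^\perp$ is nondegenerate, with at most $\max(0,\ell-2)$ negative eigenvalues.
\smallskip

\noindent{\rm (c)} Let $P\subset\bC^{N+2}$ be any nondegenerate subspace with at most $\max(0,\ell-2)$ negative eigenvalues. Let $S\not\subset B$ be an irreducible analytic subset of $U$, of codimension at most two, with $F(S)\subset P$. Then $\rho$ does not change sign on $S$.
\end{lemma}

\begin{proof}
(a) If $H(w)=[v]$, then $\la F,v\ra$ vanishes on $\Sigma_w$ by \eqref{e:u}. If the fiber over $[v]$ had positive dimension, this function would vanish on uncountably many distinct hypersurfaces, hence identically. This contradicts fullness. It follows that $H$ is an immersion outside a proper analytic subset of $U$, and so on a dense subset of $M\cap U$. If $a$ vanished at such a point $w\in M$, then by \eqref{e:levi} the space $\bC F(w)+dF(T^{1,0}_wM)$ would be isotropic of dimension $n+1$. This is impossible, since $\ell'<2\ell\leq n$.

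(b) Near $w$, the function $u(z,\bar z)$ is a defining function for $M$. The Gram matrix of $F,F_{z_1},\ldots,F_{z_{n+1}}$ at $w$ is
$$
\begin{pmatrix}0&u_{\bar z_k}\\ u_{z_j}&u_{z_j\bar z_k}\end{pmatrix}.
$$
This is congruent to the direct sum of the Levi form and a form with one eigenvalue of each sign. Therefore $P_w$ has at most $\ell'-\ell$ negative eigenvalues, and \eqref{e:sig} gives the stated bound.

(c) It suffices to show that $S\cap M$ lies in a proper analytic subset of $S$. If $\ell=1$, then $P$ is positive definite and $S\cap M\subset B$. Let $\ell\geq2$. By (a), outside a proper analytic subset of $S$, the set $S$ is smooth, $F\neq0$, and $H|_S$ is an immersion. Suppose that such a point $z$ lies on $M$. Choose an $\ell$-dimensional subspace $I\subset T^{1,0}_zM$ that is isotropic for the Levi form. By \eqref{e:levi},
$$\bC F(z)+dF(I\cap T_zS)$$
is an isotropic subspace of $P$. Its dimension is at least $1+(\ell-2)$, which contradicts the assumption on $P$.
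\end{proof}

\section{Proofs of Propositions \ref{prop:hopf}, \ref{prop:cont}, and \ref{prop:global}}\label{s:props}

\begin{proof}[Proof of Proposition $\ref{prop:hopf}$]
By Lemma \ref{lem:normal}(b), it suffices to prove that $a(p,\bar p)\neq0$. Suppose that $a(p,\bar p)=0$. Choose coordinates with $p=0$ and $\Sigma_p=\{z_{n+1}=0\}$, and fix a small polydisk $U$ about $p$. Recall that $B=\{F=0\}$ has codimension at least two.

We first find points $z,w$, arbitrarily close to $p$, such that
\begin{equation}\label{e:pair}
w\in M,\quad a(w,\bar w)\neq0,\quad z\notin B,\quad a(z,\bar w)=\rho(z,\bar w)=0 .
\end{equation}
By Lemma \ref{lem:normal}(a), the zero set of $a$ in $\cM$ is a hypersurface. Let $\cS$ be an irreducible component of it at $(p,\bar p)$. At least one of $\pi|_\cS$ and $\pi'|_\cS$ is generically a submersion. Otherwise $\cS$ would be tangent to $\ker d\pi\oplus\ker d\pi'$, and this distribution has no integral hypersurface in $\cM$, because the Levi form does not vanish. Using the symmetry $(z,\bar w)\mapsto(w,\bar z)$, we may assume that $\pi'|_\cS$ is generically a submersion.

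The singular points of $\cS$, the critical points of $\pi'|_\cS$, and the points with $z\in B$ lie in a nowhere dense analytic subset of $\cS$. The real hypersurface $\{w\in M\}$ in $\cM$ has Levi eigenvalues of both signs. By Lemma \ref{lem:concave}(a) with $c=1$, it contains points of $\cS$ outside this subset, arbitrarily close to $(p,\bar p)$. Near such a point $\pi'|_\cS$ is open. By Lemma \ref{lem:normal}(a), a small perturbation then gives \eqref{e:pair}.

Let $S$ be an irreducible component through $z$ of the subset of $U$ where $a(\cdot,\bar w)=\rho(\cdot,\bar w)=0$. Then $\dim S\geq n-1$, $S\not\subset B$, and $w\notin S$. By \eqref{e:u}, the function $u$ and its first derivatives with respect to $\bar w$ vanish on $S\times\{\bar w\}$. In other words, $F(S)\subset P_w$. By Lemma \ref{lem:normal}(b) and (c), $\rho$ does not change sign on $S$. If $\ell\geq2$, this contradicts Lemma \ref{lem:concave}(a) with $c=2$.

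It remains to treat $\ell=1$. Write $(z_1,\ldots,z_n)=(x,y)\in\bC\times\bC^{n-1}$. We may suppose that the coordinates and $\rho$ were chosen so that the Levi form at $p$ is $|y|^2-|x|^2$. This is also the quadratic part of $\rho|_{\Sigma_p}$, since $\rho(\cdot,\bar p)$ vanishes on $\Sigma_p$. Use $(x,y)$ as coordinates on $\Sigma_w$, translated so that $w$ is the origin. The function $\rho|_{\Sigma_w}$ vanishes to second order at the origin. If $U$ was chosen small and $w$ is near $p$, its real Hessian is uniformly close to that of $|y|^2-|x|^2$.

Suppose that $\rho\geq0$ on $S$. By Taylor's formula, $|x|\leq2|y|$ on $S$. Hence, for a small $\delta>0$ depending only on $U$, the projection
$$S\cap\{|y|<\delta\}\to\{|y|<\delta\}$$
is proper, and therefore finite. Its source is nonempty when $z$ and $w$ are close to $p$, and $\dim S$ is at least the dimension of its target. So it is onto. A point of $S$ with $y=0$ also has $x=0$, and we obtain $w\in S$, a contradiction. If $\rho\leq0$ on $S$, we exchange the roles of $x$ and $y$.
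\end{proof}

We note a consequence for arbitrary holomorphic germs $G$ at $w\in M$, with values in $\bC^{N+2}$. If \eqref{e:sig} holds, then
\begin{equation}\label{e:flat}
\la G,G\ra=b\rho\ \text{ and }\ b(w,\bar w)=0\quad\Longrightarrow\quad\la G(\cdot),G(w)\ra\equiv0 .
\end{equation}
This is clear if $\la G,G\ra\equiv0$. Otherwise, Proposition \ref{prop:hopf} applies to the reduction of $G$. It shows that $b$ is $|h|^2$ times a unit, with $h$ as in \eqref{e:red}. So $h(w)=0$, and \eqref{e:red} gives the conclusion.

\begin{proof}[Proof of Proposition $\ref{prop:cont}$]
Fix $p_0\in M$, a defining function $\rho$ near $p_0$, and coordinates with $\rho_{z_{n+1}}\neq0$. We shall find neighborhoods $U_0'\subset U_0$ of $p_0$, with $M\cap U_0$ connected, such that every full germ satisfying \eqref{e:sig} at a point $p\in M\cap U_0'$ extends meromorphically to $U_0$. The extension is full and sends $M\cap U_0$ into the hyperquadric, so it is holomorphic along $M\cap U_0$ by Proposition \ref{prop:hopf}. Since the neighborhoods do not depend on the germ, continuation along paths follows.

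Let $H=[F]$ be such a germ at a point $p$ near $p_0$. Let $\cK$ be the field of meromorphic germs on $Y$ at $p$, and $\cL$ the field of meromorphic germs on $\cM$ at $(p,\bar p)$. For a subspace $E\subset\cK^{N+2}$, put
$$
E^\circ=\{\xi\in\cK^{N+2}\colon \la\xi(z),\eta(w)\ra=0\text{ on $\cM$ for all }\eta\in E\}.
$$
The orthogonality relation used here is symmetric.

\smallskip
\noindent{\it Step 1. If $E_0=\cK F$ and $E_1=E_0^\circ$, then $E_1^\circ=E_0$.}
Clearly $E_0\subset E_1^\circ$. Since $E_0\subset E_1$, we also have $E_1^\circ\subset E_1$. Thus any two elements of $E_1^\circ$ are orthogonal on $\cM$.

Suppose that $\xi\in E_1^\circ\setminus E_0$. Clearing denominators, we take $\xi$ holomorphic. Put $\xi_1=F$, $\xi_2=\xi$, and write $\la\xi_i,\xi_j\ra=a_{ij}\rho$. Choose $w\in M$ near $p$ at which $\xi_1,\xi_2$ are linearly independent and $a_{11}\neq0$. As in \eqref{e:levi}, the vectors
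$$X_1\xi_1+X_2\xi_2,\qquad X_1,X_2\in T_w^{1,0}M,$$
are orthogonal to the isotropic plane spanned by $\xi_1(w),\xi_2(w)$. Their Gram form is the tensor product of $(a_{ij}(w,\bar w))$ with the Levi form. If this matrix were invertible, the Gram form would be nondegenerate with at least $2\ell$ negative eigenvalues. We would get $\ell'+1\geq2\ell+2$, contrary to \eqref{e:sig}.

The matrix is therefore singular. Hence there is $\lambda\in\bC$ such that $G=\xi-\psi F$ satisfies the hypothesis of \eqref{e:flat} for {\it every} holomorphic $\psi$ with $\psi(w)=\lambda$. With $v=\xi(w)-\lambda F(w)\neq0$, we obtain $\la\xi-\psi F,v\ra\equiv0$ for all these $\psi$. Subtracting two such identities gives $\la F,v\ra\equiv0$, which contradicts fullness.

\smallskip
\noindent{\it Step 2. The reflection identity.}
For a subspace $E\subset\cK^{N+2}$, let $\cJ(E)\subset\cK$ be the field generated over $\bC$ by the entries of its reduced echelon basis $\eta_1,\ldots,\eta_k$ and all their derivatives. Let $\cL_E\subset\cL$ be the field generated by the partial derivatives of $\rho(z,\bar w)$ and the functions $\overline{g(w)}$, $g\in\cJ(E)$. We claim that
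\begin{equation}\label{e:refl}
g(z)\in\cL_E\quad\text{for every } g\in\cJ(E^\circ).
\end{equation}
The vector fields
$$
\Lambda_j=\partial_{\bar w_j}-\frac{\rho_{\bar w_j}}{\rho_{\bar w_{n+1}}}\partial_{\bar w_{n+1}}\ \ (j\leq n),\qquad
\Xi_j=\partial_{z_j}-\frac{\rho_{z_j}}{\rho_{\bar w_{n+1}}}\partial_{\bar w_{n+1}}\ \ (j\leq n+1)
$$
are tangent to $\cM$ and preserve $\cL_E$. The $\Lambda_j$ commute and span $\ker d\pi$. Write $\la v,\eta\ra=v\cdot\bar\eta$, with a bilinear product, and put
$$
W=\{v\in\cL^{N+2}\colon v\cdot\Lambda^\alpha\overline{\eta_i(w)}=0\text{ for all $i$ and all multi-indices }\alpha\}.
$$
These equations have coefficients in $\cL_E$, so the reduced echelon basis of $W$ has entries in $\cL_E$. Each $\Lambda_j$ preserves $W$. It sends a vector of this basis to a vector of $W$ whose pivot entries vanish, that is, to zero. Hence the basis vectors depend only on $z$, and they belong to $E^\circ$. Since also $E^\circ\subset W$, they form the reduced echelon basis of $E^\circ$. Repeated application of the $\Xi_j$ now proves \eqref{e:refl}.

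\smallskip
\noindent{\it Step 3. Extension to a fixed neighborhood.}
Consider chains $(z^0,\ldots,z^4)$ of points near $p_0$ with $z^{i+1}\in\Sigma_{z^i}$. They form a complex manifold $\cC$, on which $z^0,\bar z^1,z^2,\bar z^3,z^4$ are holomorphic. As coordinates we use $z^0$ and the first $n$ components of each of $\bar z^1,z^2,\bar z^3,z^4$. We may thus take $\cC=U_1\times\Theta$, a product of polydisks in $\bC^{n+1}$ and $\bC^{4n}$ that are independent of $p$ and $H$.

Each pair of consecutive points defines a holomorphic or antiholomorphic submersion $\cC\to\cM$, so \eqref{e:refl} can be pulled back to $\cC$. Let $g=F_i/F_0\in\cJ(E_0)$ be an affine component of $H$. By Step 1, we may apply \eqref{e:refl} four times, alternating between $E_1$ and $E_0$. Near the constant chain at $p$, this expresses $g(z^4)$ rationally in terms of
\begin{itemize}
\item[(i)] finitely many functions $g'(z^0)$, with $g'\in\cJ(E_0)$;
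\item[(ii)] derivatives of $\rho$ at consecutive points of the chain.
\end{itemize}
The functions in (ii) are holomorphic on all of $\cC$. So $g(z^4)$ extends to a meromorphic function $\Psi$ on $U_p\times\Theta$, where $U_p$ is a small ball about $p$. By the identity theorem,
\begin{equation}\label{e:wedge}
d\Psi\wedge dz^4_1\wedge\ldots\wedge dz^4_{n+1}=0 .
\end{equation}
The chains $(p,p,q,p,p)\in\cC$, with $q\in\Sigma_p$, form a connected set on which $z^4=p$. Hence the identity $\Psi=g(z^4)$ holds near each of them.

Fix $q_0\in\Sigma_{p_0}\setminus\{p_0\}$ close to $p_0$. By Levi nondegeneracy, the covectors $\partial_{\bar w}\rho(p_0,\bar p_0)$ and $\partial_{\bar w}\rho(q_0,\bar p_0)$ are linearly independent. It follows that $(z^0,z^4)$ is a submersion at the chain $(p_0,p_0,q_0,p_0,p_0)$. Indeed, prescribe variations of $z^0$ and $z^4$. The last two linearized chain equations can be solved for the variations of $\bar z^3$ and $z^2$ in turn. By the independence just noted, the first two can then be solved for the variation of $\bar z^1$.

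A neighborhood of this chain is thus a product $U_0\times U_0\times U_2$ of balls, with coordinates $(z^0,z^4,\sigma)$, where $\sigma$ consists of some of the original coordinates. We may take $M\cap U_0$ connected. If $p$ lies in a small enough neighborhood $U_0'$ of $p_0$, this product contains a chain $(p,p,q,p,p)$. Shrink $U_p$ so that $U_p\subset U_0$. By \eqref{e:wedge}, the restriction of $\Psi$ to $U_p\times U_0\times U_2$ is a meromorphic function of $z^4\in U_0$ alone. It agrees with $g$ near $p$, and so it is the required extension.

Finally, let $M$ be real-algebraic. We can take rational functions on the ambient variety as local coordinates, and we can choose $\rho$ algebraic. Fix generic values of $z^0$ and $\sigma$. The functions in (i) become constants, and those in (ii) become algebraic functions of $z^4$. Hence $g$ is algebraic.
\end{proof}

\begin{proof}[Proof of Proposition $\ref{prop:global}$]
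We may assume that $Y$ is connected and that both mappings are holomorphic on $Y$. Let $H$ be either of them. It is transversal along $M$ by Proposition \ref{prop:hopf}. Its local lifts $F$ have no zeros and differ by nonvanishing factors. So the functions $u(z,\bar w)=\la F(z),F(w)\ra$ define an effective divisor on $Y\times\bar Y$.

Near the diagonal of $M\times M$, this divisor is $\cM$ with multiplicity one. Since $M$ is connected, all the germs of $\cM$ along the diagonal lie in one irreducible component $\cD$. Write
$$
\operatorname{div}u=\cD+\cA .
$$
Two irreducible hypersurfaces that share an open piece coincide. Thus $\cD$ is the same for both mappings, and it is invariant under $(z,\bar w)\mapsto(w,\bar z)$. Let $D_w$ and $A_w$ be the sets of $z\in Y$ such that $(z,\bar w)$ lies in $\cD$ and in the support of $\cA$, respectively. By fullness $u(\cdot,\bar w)\not\equiv0$, so each of these sets is a hypersurface or empty. At a point common to $\cD$ and $\cA$, the function $u$ vanishes to second order. Therefore
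\begin{equation}\label{e:cross}
F(z)\in P_w\qquad\text{for } w\in M,\ z\in A_w\cap D_w .
\end{equation}
We claim that
\begin{equation}\label{e:claim}
A_w\cap M=\emptyset\qquad\text{for every }w\in M .
\end{equation}

\smallskip
\noindent{\it The case $\ell\geq2$.}
We first show that if $A\subset Y$ is any irreducible complex hypersurface meeting $M$, then
\begin{equation}\label{e:meet}
A\cap D_w\cap M\neq\emptyset\qquad\text{for every }w\in M .
\end{equation}
Let $M_A$ be the set of $w\in M$ for which this intersection is nonempty. It is closed, because $M$ is compact.

Next, $M_A$ has an interior point. By Lemma \ref{lem:concave}(a), $A\cap M$ has no isolated points. Near a given point of $A\cap M$, only finitely many of the distinct Segre varieties can be contained in $A$. So there is $w_0\in A\cap M$ such that $A\cap\Sigma_{w_0}$ has codimension two at $w_0$. By Lemma \ref{lem:concave}(b) with $c=2$, the set $A\cap\Sigma_w$ meets $M$ near $w_0$ for all $w$ near $w_0$. Thus $w_0$ is interior to $M_A$.

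Now fix $z_0\in A$ and put $M^*=M\setminus D_{z_0}$. As $M$ contains no piece of a complex hypersurface, the real-analytic set $M\cap D_{z_0}$ has dimension at most $2n-1$. Hence $M^*$ is connected and dense in $M$. For $w\in M^*$ we have $z_0\notin D_w$, so $A\cap D_w$ has codimension two at each of its points. Lemma \ref{lem:concave}(b), applied to local equations of $A$ and $\cD$, shows that $M_A\cap M^*$ is open. It is also nonempty and closed in $M^*$. Therefore $M^*\subset M_A$, and \eqref{e:meet} follows by taking closures.

If \eqref{e:claim} failed for some $w$, then \eqref{e:meet}, applied to a component of $A_w$, would give a point $q\in A_w\cap D_w\cap M$. In a small neighborhood of $q$, let $S$ be an irreducible component of $A_w\cap D_w$ through $q$. Its codimension is at most two, so $\rho$ changes sign on $S$ by Lemma \ref{lem:concave}(a). In view of \eqref{e:cross}, this contradicts Lemma \ref{lem:normal}(c), applied at $q$ with $P=P_w$.

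\smallskip
\noindent{\it The case $\ell=1$.}
Here $\ell'=1$, and $P_z$ is positive definite for every $z\in M$. For $v\in\bC^{N+2}$, put
$$M(v)=\{z\in M\colon\la F(z),v\ra=0\}.$$
Suppose that $\la v,v\ra<0$. At $z\in M(v)$, the differential of $\la F,v\ra$ does not vanish on $T^{1,0}_zM$. Otherwise $v$ would lie in
$$
\big(\bC F(z)+dF(T^{1,0}_zM)\big)^\perp=\bC F(z)\oplus P_z,
$$
which is positive semidefinite.

Choose orthonormal coordinates in which $v$ is a multiple of the first basis vector. The components $F_0,F_1$ have no common zero on $M$. The observation just made, applied to all nonzero vectors in the negative coordinate plane, shows that $[F_0:F_1]\colon M\to\bCP^1$ is a submersion. Since $M$ is compact, it is a fiber bundle. Its fibers are connected, because $M$ is connected and $\bCP^1$ is simply connected. In particular, $M(v)$ is connected.

Now let $w\in M$ and $v=F(w)$, and choose negative vectors $v_k\to v$. Suppose that $M(v)$ were covered by two disjoint open sets, each of which meets it. For large $k$, the set $M(v_k)$ would lie in their union by compactness. It would meet both by Lemma \ref{lem:concave}(b) with $c=1$. This is impossible, so
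$$M(v)=(D_w\cap M)\cup(A_w\cap M)$$
is connected. The two closed sets on the right are disjoint by \eqref{e:cross}, since $P_w$ contains no nonzero null vector. The first contains $w$, so the second is empty. This completes the proof of \eqref{e:claim}.

\smallskip
Let $u_1,u_2$ be the functions $u$ for the two given mappings, formed with local lifts $F^{(1)},F^{(2)}$. By \eqref{e:claim} and compactness, there is a connected neighborhood $Y'$ of $M$ such that both have divisor $\cD$ on $Y'\times\bar Y'$. So $R=u_2/u_1$ is holomorphic and nonvanishing there.

Fix $p\in M$ and lifts near $p$. For $w$ near $p$, the quotient $R(z,\bar w)/R(z,\bar p)$ does not depend on the lifts used at $z$. It is thus a holomorphic function of $z\in Y'$, and hence constant in $z$. Near $p$ we obtain
$$
R(z,\bar w)=\frac{R(z,\bar p)R(p,\bar w)}{R(p,\bar p)}=\pm h(z)\overline{h(w)},\qquad h(z):=\frac{R(z,\bar p)}{|R(p,\bar p)|^{1/2}} .
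$$
After replacing $F^{(1)}$ by $hF^{(1)}$, we have
$$\la F^{(2)}(z),F^{(2)}(w)\ra=\pm\la F^{(1)}(z),F^{(1)}(w)\ra.$$
Both mappings are full and both forms are nondegenerate. So the values of $F^{(1)}$ and of $F^{(2)}$ satisfy the same linear relations. Therefore $F^{(1)}(z)\mapsto F^{(2)}(z)$ extends to a linear isomorphism, which preserves the Hermitian forms up to sign. This is the required equivalence.
\end{proof}

\section{Proofs of Theorem \ref{thm:main} and its corollaries}

\begin{proof}[Proof of Theorem $\ref{thm:main}$]
By Proposition \ref{prop:cont}, both germs continue along every path in $M$. Continuation along loops gives only finitely many germs at $p$. This is clear if $\pi_1(M)$ is finite. In the real-algebraic case, it holds because the affine components of $H_j$ are algebraic over the function field of the ambient variety.

Hence there is a finite connected covering $\tilde M\to M$ on which both continuations are single valued. We regard $\tilde M$ as a compact hypersurface in the corresponding covering of a tubular neighborhood of $M$. The continuations define full holomorphic mappings in a neighborhood of $\tilde M$. They are transversal immersions by Proposition \ref{prop:hopf}, and they are equivalent by Proposition \ref{prop:global}.
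\end{proof}

\begin{proof}[Proof of Corollary $\ref{cor:sub}$]
Let $n$ be the CR dimension of the $M_j$. Locally, $M_j$ is the graph of a CR mapping over a hypersurface in $\bC^{n+1}$, and Lewy's theorem extends this mapping holomorphically. The resulting germs of complex manifolds are unique. They therefore fit together to form a connected complex submanifold $Y_j\supset M_j$ of dimension $n+1$.

The manifold $Y_j$ is transversal to the hyperquadric along $M_j$. Otherwise \eqref{e:levi}, which is also valid for a smooth defining function, would give an isotropic subspace of dimension $n+1>\ell_j+1$. After shrinking $Y_j$, we thus have $M_j=Y_j\cap Q^{N_j}_{\ell_j}$. In particular, $M_j$ is real-analytic, and its inclusion is full at every point.

A thin tubular neighborhood of $M_1$ in $Y_1$ is pseudoconcave, since its boundary has Levi eigenvalues of both signs. By Andreotti's theorem \cite{An63}, the field of meromorphic functions on a connected pseudoconcave manifold has transcendence degree at most the dimension. So the Zariski closure of $Y_1$ has dimension $n+1$, and $Y_1$ is an open subset of the nonsingular part of its normalization. Thus $M_1$ is real-algebraic.

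Apply Theorem \ref{thm:main} to the inclusion of $M_1$ and to the given CR diffeomorphism. It follows that the latter is the restriction of a projective linear isomorphism $T$ of the hyperquadrics. The compact connected real-analytic submanifolds $T(M_1)$ and $M_2$ share an open piece, and so they coincide.
\end{proof}

\begin{proof}[Proof of Corollary $\ref{cor:proper}$]
Let $H\colon\Omega\to\bB^{N+1}_{\ell'}$ be proper and holomorphic. The Levi form of $\partial\Omega$ has eigenvalues of both signs, so E.~E.~Levi's theorem extends $H$ meromorphically across $\partial\Omega$. Let $F$ be a lift near $p\in\partial\Omega$. Then $\la F,F\ra<0$ in $\Omega$, and $\la F,F\ra=0$ on $\partial\Omega$ by properness. A smooth manifold contained in a real-analytic set of the same dimension is real-analytic \cite[Chapter VI]{Ma66}. Hence $\partial\Omega$ is real-analytic.

The factor $h$ in \eqref{e:red} has no zeros in $\Omega$. By Lemma \ref{lem:concave}(a) with $c=1$, we get $h(p)\neq0$. Proposition \ref{prop:hopf}, applied to the reduction, now shows that $\la F,F\ra$ is a defining function at $p$. Thus $F(p)\neq0$, and $H$ is holomorphic and transversal at $p$.

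The reduction of $H$ is the composition of $H$ with one fixed linear projection. It is therefore a full holomorphic mapping in a neighborhood of $\overline\Omega$. The last assertion follows from Proposition \ref{prop:global}, applied to a component of $\partial\Omega$, and the identity theorem.
\end{proof}

\begin{thebibliography}{BEH11}

\bibitem[And63]{An63}
A.~Andreotti.
\newblock Th\'eor\`emes de d\'ependance alg\'ebrique sur les espaces complexes pseudo-concaves.
\newblock {\em Bull. Soc. Math. France}, 91:1--38, 1963.

\bibitem[BEH08]{BEH08}
M.~S. Baouendi, P.~Ebenfelt, and X.~Huang.
\newblock Super-rigidity for CR embeddings of real hypersurfaces into hyperquadrics.
\newblock {\em Adv. Math.}, 219:1427--1445, 2008.

\bibitem[BEH11]{BEH11}
M.~S. Baouendi, P.~Ebenfelt, and X.~Huang.
\newblock Holomorphic mappings between hyperquadrics with small signature difference.
\newblock {\em Amer. J. Math.}, 133:1633--1661, 2011.

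\bibitem[BER96]{BER96}
M.~S. Baouendi, P.~Ebenfelt, and L.~P. Rothschild.
\newblock Algebraicity of holomorphic mappings between real algebraic sets in $\bC^n$.
\newblock {\em Acta Math.}, 177:225--273, 1996.

\bibitem[BER99]{BER99}
M.~S. Baouendi, P.~Ebenfelt, and L.~P. Rothschild.
\newblock {\em Real Submanifolds in Complex Space and Their Mappings}.
\newblock Princeton University Press, 1999.

\bibitem[BER07]{BER07}
M.~S. Baouendi, P.~Ebenfelt, and L.~P. Rothschild.
\newblock Transversality of holomorphic mappings between real hypersurfaces in different dimensions.
\newblock {\em Comm. Anal. Geom.}, 15:589--611, 2007.

\bibitem[BH05]{BH05}
M.~S. Baouendi and X.~Huang.
\newblock Super-rigidity for holomorphic mappings between hyperquadrics with positive signature.
\newblock {\em J. Differential Geom.}, 69:379--398, 2005.

\bibitem[Cal53]{Ca53}
E.~Calabi.
\newblock Isometric imbedding of complex manifolds.
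\newblock {\em Ann. of Math.}, 58:1--23, 1953.

\bibitem[CS90]{CS90}
J.~A. Cima and T.~J. Suffridge.
\newblock Boundary behavior of rational proper maps.
\newblock {\em Duke Math. J.}, 60:135--138, 1990.

\bibitem[Ebe13]{Eb13}
P.~Ebenfelt.
\newblock Proper holomorphic mappings into $\ell$-concave quadric domains in projective space.
\newblock arXiv preprint, November 2013.

\bibitem[EHZ05]{EHZ05}
P.~Ebenfelt, X.~Huang, and D.~Zaitsev.
\newblock The equivalence problem and rigidity for hypersurfaces embedded into hyperquadrics.
\newblock {\em Amer. J. Math.}, 127:169--191, 2005.

\bibitem[ES]{ES}
P.~Ebenfelt and R.~Shroff.
\newblock Partial rigidity of CR embeddings of real hypersurfaces into hyperquadrics with small signature difference.
\newblock arXiv:1011.1034.

\bibitem[For89]{Fo89}
F.~Forstneri\v{c}.
\newblock Extending proper holomorphic mappings of positive codimension.
\newblock {\em Invent. Math.}, 95:31--61, 1989.

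\bibitem[GN]{GN}
Y.~Gao and S.-C. Ng.
\newblock Local orthogonal maps and rigidity of holomorphic mappings between real hyperquadrics.
\newblock arXiv:2110.04046.

\bibitem[HS05]{HS05}
C.~D. Hill and R.~Shafikov.
\newblock Holomorphic correspondences between CR manifolds.
\newblock {\em Indiana Univ. Math. J.}, 54:417--441, 2005.

\bibitem[HZ]{HZ}
X.~Huang and Y.~Zhang.
\newblock On the CR transversality of holomorphic maps into hyperquadrics.
\newblock arXiv:1410.4116.

\bibitem[HZZ]{HZZ}
X.~Huang, Y.~Zhang, and W.~Zhu.
\newblock A Hopf lemma for holomorphic maps into hyperquadrics.
\newblock arXiv:2609.03316.

\bibitem[Mal66]{Ma66}
B.~Malgrange.
\newblock {\em Ideals of Differentiable Functions}.
\newblock Oxford University Press, 1966.

\bibitem[Ng13]{Ng13}
S.-C. Ng.
\newblock Proper holomorphic mappings on flag domains of $SU(p,q)$-type on projective spaces.
\newblock {\em Michigan Math. J.}, 62, 2013.

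\bibitem[Pin75]{Pi75}
S.~I. Pinchuk.
\newblock On the analytic continuation of holomorphic mappings.
\newblock {\em Math. USSR-Sb.}, 27:375--392, 1975.

\bibitem[SV07]{SV07}
R.~Shafikov and K.~Verma.
\newblock Extension of holomorphic maps between real hypersurfaces of different dimension.
\newblock {\em Ann. Inst. Fourier}, 57:2063--2080, 2007.

\bibitem[Web77]{We77}
S.~M. Webster.
\newblock On the mapping problem for algebraic real hypersurfaces.
\newblock {\em Invent. Math.}, 43:53--68, 1977.

\bibitem[Zai99]{Za99}
D.~Zaitsev.
\newblock Algebraicity of local holomorphisms between real-algebraic submanifolds of complex spaces.
\newblock {\em Acta Math.}, 183:273--305, 1999.

\end{thebibliography}

\end{document}
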